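\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\jx}{\langle x\rangle}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Quadratic NLS with electromagnetic potentials: a short proof]
{A short proof of scattering for the 3D quadratic NLS equation with electromagnetic potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of T.~L\'eger: small localized solutions of the
three-dimensional Schr\"odinger equation with nonlinearity $u^2$ and small electromagnetic
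potentials are global, decay and scatter. The hypotheses and the bounds are those of the
original theorem. The series expansion of the original proof is replaced by commutation with
dilations and rotations, one linear estimate in a Besov space of order $-1$, and one normal form.
The argument also shows that no correcting operator is needed in the scattering statement.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Background}
This paper concerns the Cauchy problem
\begin{equation}\label{NLS}
\begin{cases}
i\partial_t u+\Delta u=a(x)\cdot\nabla u+V(x)u+u^2,\qquad t\ge 1,\ x\in\R^3,\\
u(1)=u_1,
\end{cases}
\end{equation}
where $a=(a_1,a_2,a_3)$ and $V$ are small and may take complex values. There are three
difficulties. The nonlinearity has the Strauss exponent, so its algebraic structure has to be
used. The potentials destroy the Galilean invariance on which the usual weighted estimates rest.
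Finally, the magnetic term loses a derivative.

Without potentials, small data scattering was proved by N.~Hayashi and P.~Naumkin \cite{HN} with
vector fields (see also \cite{HMN}), and by P.~Germain, N.~Masmoudi and J.~Shatah \cite{GMS} with
space-time resonances. I.~Bejenaru, V.~Borges and T.~Chan \cite{BBC} have recently approached the
flat equation through trilinear restriction estimates. For large real electric potentials, the
distorted Fourier transform was used by P.~Germain, Z.~Hani and S.~Walsh \cite{GHW} for the
nonlinearity $\bar u^2$, and by F.~Pusateri and A.~Soffer \cite{PS} for $u^2$. The latter work
assumes much more regularity and decay than we do, and has no magnetic term.

T.~L\'eger treated \eqref{NLS} with $a=0$ in \cite{L1}, and in general in \cite{L2}. He expands
the $\xi$-derivative of the Fourier transform of the profile as a series in the potentials. This
produces ten families of multilinear terms of arbitrary order, which he bounds by combining
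smoothing estimates with a space-time resonance analysis in each frequency configuration. We know
of no other proof of the theorem of \cite{L2}. The proof below needs neither the expansion nor the
case analysis, and it uses no result proved in \cite{L1,L2}.

Its ingredients have the following origins. Commuting with the generators of symmetries is
S.~Klainerman's method \cite{Kl}. Weighted operators adapted to a perturbed Schr\"odinger flow were
used by S.~Cuccagna, V.~Georgiev and N.~Visciglia \cite{CGV}, by I.~Rodnianski and T.~Tao
\cite{RT} and, for cubic equations in three dimensions, by S.-J.~Oh, F.~Pasqualotto and N.~Tang
\cite{OPT}. Our $L^2$ theory is T.~Kato's smooth perturbation argument \cite{Ka}, combined with the
Christ--Kiselev lemma as in \cite{RS}; see \cite{DF,EGS} for magnetic versions under other
hypotheses. As in \cite{L2}, the lost derivative is recovered by the smoothing estimates of
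C.~Kenig, G.~Ponce and L.~Vega \cite{KPV}. The nonlinearity is handled by a normal form in the
sense of Shatah \cite{Sh}. It rests on the observation of \cite{GMS} that the phase and its gradient
can be combined into a positive definite quadratic form. Our contribution is the reduction of
L\'eger's weighted norm to the linear estimate of Proposition \ref{besov}, which separates the
potentials from the resonances.

\subsection{Main result}
\subsubsection{Notations}
We write $\|\cdot\|_p$ for the norm of $L^p(\R^3)$ and $\widehat f(\xi)=\int e^{-ix\cdot\xi}f\,dx$.
Time norms are taken on $[1,\infty)$ unless an interval is given, and $\widetilde{x_j}$ stands for
the two coordinates other than $x_j$.

The letters $N,N'$ range over $1.1^{\mathbb Z}$, to match \cite{L2}; the base plays no role. Fix a
radial $\phi\in C_c^\infty(\R^3\setminus\{0\})$ with $\sum_N\phi(\xi/N)=1$ for $\xi\ne0$, and let
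$f_N=P_Nf$ have Fourier transform $\phi(\xi/N)\widehat f(\xi)$. The norms of \cite{L2} are
\[
\|f\|_X=\sup_N\|\nabla_\xi\widehat{f_N}\|_2,\qquad
\|V\|_Y=\|V\|_1+\|V\|_\infty+\sum_{j=1}^3\big\||V|^{1/2}\big\|_{L^2_{x_j}L^\infty_{\widetilde{x_j}}}.
\]
For $s\in\{0,-1\}$ we denote by $B^s_p$ the homogeneous Besov space $\dot B^s_{p,\infty}$. It
consists of the tempered distributions $w=\sum_Nw_N$ for which
$\|w\|_{B^s_p}=\sup_NN^s\|w_N\|_p$ is finite. Bernstein's inequality gives
\begin{equation}\label{bern}
\begin{gathered}
\|\dv w\|_{B^{-1}_p}\lesssim\|w\|_{B^0_p}\lesssim\|w\|_p,\\
\|w\|_{B^{-1}_{3/2}}\lesssim\|w\|_1,\qquad \|w\|_{B^{-1}_2}\lesssim\|w\|_{B^0_{6/5}}.
\end{gathered}
\end{equation}

\subsubsection{Main theorem}

\begin{theorem}[L\'eger \cite{L2}]\label{main}
There is $\varepsilon>0$ with the following property. Let $\varepsilon_0,\delta<\varepsilon$, and
assume that
\begin{gather*}
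\|U\|_Y+\|\jx U\|_Y+\|(1-\Delta)^5U\|_Y\le\delta\qquad\text{for }U\in\{V,a_1,a_2,a_3\},\\
\|e^{-i\Delta}u_1\|_{H^{10}}+\|e^{-i\Delta}u_1\|_X\le\varepsilon_0 .
\end{gather*}
Then \eqref{NLS} has exactly one solution $u\in C([1,\infty);H^{10})$, and
\begin{equation}\label{mainest}
\sup_{t\ge1}\Big(\|u(t)\|_{H^{10}}+\|e^{-it\Delta}u(t)\|_X+\sup_Nt\|u_N(t)\|_6\Big)
\lesssim\varepsilon_0 .
\end{equation}
In addition, $e^{-it\Delta}u(t)$ converges in $H^{10}$ as $t\to\infty$.
\end{theorem}

\begin{remark}
The scattering statement of \cite{L2} is that $e^{-it\Delta}Wu(t)$ converges in $H^{10}$ for some
bounded operator $W$ on $H^{10}$. We obtain it with $W$ equal to the identity.
\end{remark}

\subsection{Set-up and general idea of the proof}
Put $V'=V-\dv a$ and
\[
Lw=a\cdot\nabla w+Vw=\dv(aw)+V'w,\qquad H=-\Delta+L,
\]
so that the equation reads $(i\partial_t-H)u=u^2$. For $|\alpha|\le9$, the operator
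$\partial^\alpha(1-\Delta)^{-5}$ is convolution with an integrable function. Hence
\begin{equation}\label{pot}
\|\jx U\|_{L^1\cap L^\infty}+\|\partial^\alpha U\|_{L^1\cap L^\infty}
+\|\partial^\alpha U\|_{L^1_{x_j}L^\infty_{\widetilde{x_j}}}\lesssim\delta
\end{equation}
for $U\in\{V,a_1,a_2,a_3\}$, $|\alpha|\le9$ and $j=1,2,3$. This is all that we use about the
potentials. From now on $\delta$ is small, and implicit constants do not depend on it.

\subsubsection{The iteration}
Let $\cS(g,G)$ be the solution, constructed in Proposition \ref{sobolev}, of
\begin{equation}\label{lin}
(i\partial_t-H)z=G,\qquad z(1)=g .
\end{equation}
We solve \eqref{NLS} by Picard iteration:
\begin{equation}\label{picard}
u^{(-1)}=u^{(0)}=0,\qquad u^{(n+1)}=\cS\big(u_1,(u^{(n)})^2\big)\quad(n\ge0).
\end{equation}
The iterates are measured by
\[
E(u,t)=\|u(t)\|_{H^{10}}+\|e^{-it\Delta}u(t)\|_X,\qquad \|u\|_E=\sup_{t\ge1}E(u,t).
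\]
In the next statement $\tilde u,u,v$ stand for three consecutive iterates.

\begin{proposition}\label{step}
Let $\tilde u,u\in C([1,\infty);H^{10})$ satisfy $(i\partial_t-H)u=\tilde u^2$ and
$\|\tilde u\|_E,\|u\|_E\le\varepsilon_1\le1$. Then $v=\cS(u_1,u^2)$ belongs to
$C([1,\infty);H^{10})$, and
\begin{align}
\sup_{t\ge1}\|e^{-it\Delta}v(t)\|_X&\lesssim\varepsilon_0+\varepsilon_1^2,\label{goal1}\\
\sup_{t\ge1}\|v(t)\|_{H^{10}}&\lesssim\varepsilon_0+\varepsilon_1^2.\label{goal2}
\end{align}
\end{proposition}

The case $\tilde u=u=0$ gives the weighted bound for the linear flow that is stated as a corollary
in \cite{L2}.

\subsubsection{Bounding the $X$ norm}
Let $J=x+2it\nabla=e^{it\Delta}xe^{-it\Delta}$. The norm in \eqref{goal1} is equivalent to
$\|Jv\|_{B^0_2}$. Commuting the equation with $J$ is of no use, because $[J,V]=2it\nabla V$ grows
in time. However, a vector field is bounded in $B^0_2$ as soon as its divergence and its curl are
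bounded in $B^{-1}_2$. Up to a localized term, $\dv J$ and $\operatorname{curl}J$ act on linear
solutions as the generators of dilations and rotations. The commutators of these generators with the
equation contain no factor of $t$.

We therefore need to estimate \eqref{lin} in $B^{-1}_2$. This follows from the estimate in $L^2$,
because $\lambda+H$ commutes with the equation for every $\lambda>0$. One quadratic source term,
$t\Delta(u^2)$, decays too slowly, and the normal form removes it. Every remaining source term is
$O(t^{-7/9})$, and this is enough because $t^{-7/9}\in L^{4/3}(1,\infty)$.

\subsection{Organization of the paper}
Section \ref{seclin} contains the linear theory. In Section \ref{seccomm} we commute the equation
and reduce \eqref{goal1} to fixed-time bounds, which are proved in Section \ref{secsource}. Section
\ref{secenergy} proves \eqref{goal2} and constructs the solution. Appendices \ref{appbasic} and
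\ref{apptech} collect inequalities that do not involve the equation, and scattering is proved in
Appendix \ref{appscat}. Apart from textbook inequalities and interpolation, the only results quoted
are Lemmas \ref{KPV}, \ref{KT}, \ref{CK} and \ref{CM}. None of them involves a potential.

\section{Smoothing and Strichartz estimates}\label{seclin}

\subsection{Known results}
Write $\cG F(t)=-i\int_1^te^{i(t-\tau)\Delta}F(\tau)\,d\tau$.

\begin{lemma}[Kenig--Ponce--Vega \cite{KPV}]\label{KPV}
For $j=1,2,3$,
\[
\big\||\partial_j|^{1/2}e^{it\Delta}g\big\|_{L^\infty_{x_j}L^2_{t,\widetilde{x_j}}}\lesssim\|g\|_2,
\qquad
\|\partial_j\cG F\|_{L^\infty_{x_j}L^2_{t,\widetilde{x_j}}}\lesssim
\|F\|_{L^1_{x_j}L^2_{t,\widetilde{x_j}}}.
\]
\end{lemma}

These follow from the one-dimensional estimates of \cite{KPV}, by factoring out the unitary flow in
$\widetilde{x_j}$ and using Minkowski's inequality.

\begin{lemma}[Strichartz estimates, \cite{KT}]\label{KT}
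Let $2\le p,\tilde p\le\infty$ and $\frac2p+\frac3q=\frac2{\tilde p}+\frac3{\tilde q}=\frac32$. Then
\[
\|e^{it\Delta}g\|_{L^p_tL^q_x}\lesssim\|g\|_2,\qquad
\|\cG F\|_{L^p_tL^q_x}\lesssim\|F\|_{L^{\tilde p'}_tL^{\tilde q'}_x}.
\]
\end{lemma}

\begin{lemma}[Christ--Kiselev \cite{CK}]\label{CK}
Let $k(t,\tau)$ be a continuous family of bounded operators between two Banach spaces, and let
$1\le p<q<\infty$. If $F\mapsto\int k(t,\tau)F(\tau)\,d\tau$ maps $L^p_\tau$ to $L^q_t$ with norm
$C$, then $F\mapsto\int_{\tau<t}k(t,\tau)F(\tau)\,d\tau$ does so with norm $\lesssim_{p,q}C$.
\end{lemma}

\subsection{The perturbed flow in Sobolev spaces}
Let $\cN^s=L^1_tH^s+L^{4/3}_tW^{s,3/2}$, where $W^{s,p}=(1-\Delta)^{-s/2}L^p$. Equations are
understood in the sense of distributions.

\begin{proposition}\label{sobolev}
Let $s\in\{-2,0,10\}$, $g\in H^s$ and $G\in\cN^s$. Then \eqref{lin} has a solution
$z=\cS(g,G)\in C([1,\infty);H^s)$, with
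\begin{equation}\label{sobest}
\|z\|_{L^\infty_tH^s}\lesssim\|g\|_{H^s}+\|G\|_{\cN^s}.
\end{equation}
On each interval $[1,T]$ it is the only solution in $L^\infty_tH^{-2}$. If $s=0$, then
$e^{-it\Delta}z(t)$ converges in $L^2$ as $t\to\infty$.
\end{proposition}

\begin{proof}
\underline{Step 1: $s=\pm\frac12$.} Let $b=(|a|+|V|+|V'|)^{1/2}$. By \eqref{pot}, $b$ has norm
$O(\delta^{1/2})$ in $L^3\cap L^\infty$ and in each $L^2_{x_j}L^\infty_{\widetilde{x_j}}$. Define
\[
A_{1/2}z=(bz,b\nabla z),\qquad A_{-1/2}z=bz .
\]
The two expressions for $L$ say that $L=A_{-s}^*\kappa_sA_s$ for both values of $s$. Here
$\kappa_{1/2}$ is the row $(V,a)/b^2$ and $\kappa_{-1/2}$ is the column $(V',-a)/b^2$, both set to
zero where $b=0$. Their entries are bounded by $1$. We have
\begin{equation}\label{kato}
\|A_se^{it\Delta}g\|_{L^2_{t,x}}\lesssim\|g\|_{H^s},\qquad
\|A_s\cG A_{-s}^*F\|_{L^2_{t,x}}\lesssim\delta\|F\|_{L^2_{t,x}} .
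\end{equation}
For the first bound it suffices to take $s=-\frac12$. Write $g=g_0+\sum_j|\partial_j|^{1/2}g_0$ with
$\|g_0\|_2\lesssim\|g\|_{H^{-1/2}}$, and use H\"older's inequality with the $L^2_tL^6_x$ Strichartz
estimate and Lemma \ref{KPV}. The second bound concerns the operators $b\cG b$ and
$b\partial_j\cG b$. It follows in the same way from $\cG:L^2_tL^{6/5}_x\to L^2_tL^6_x$ and Lemma
\ref{KPV}. These arguments also show that the functions multiplied by $b$ below are locally square
integrable in $(t,x)$, so the products have their usual meaning.

Let $z^0=e^{i(t-1)\Delta}g+\cG G$. The dual Strichartz estimate bounds
$\int e^{-i\tau\Delta}G\,d\tau$ in $H^s$ by $\|G\|_{\cN^s}$. The time exponents $1$ and $\frac43$ are
less than $2$. So \eqref{kato} and Lemma \ref{CK}, applied after a frequency truncation, give
\[
\|A_sz^0\|_{L^2_{t,x}}\lesssim\|g\|_{H^s}+\|G\|_{\cN^s}.
\]
By the second bound in \eqref{kato}, the equation $y=A_sz^0+A_s\cG A^*_{-s}\kappa_sy$ has a solution
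$y\in L^2_{t,x}$ of the same size. Put $z=z^0+\cG A^*_{-s}\kappa_sy$. Then $A_sz=y$, so
$z=z^0+\cG Lz$ solves \eqref{lin}. The dual of the first bound in \eqref{kato} is
\[
\Big\|\int_Ie^{-i\tau\Delta}A_{-s}^*F\,d\tau\Big\|_{H^s}\lesssim\|F\|_{L^2(I\times\R^3)}
\quad\text{for every interval }I .
\]
Hence \eqref{sobest} holds, and $e^{-it\Delta}z(t)$ is continuous and convergent in $H^s$.

Suppose that $z\in L^\infty([1,T];H^{-1/2})$ is a solution with $g=0$, $G=0$ and $bz\in L^2_{t,x}$.
Then $z=\cG A_{1/2}^*\kappa_{-1/2}bz$, so $\|bz\|_{L^2_{t,x}}\lesssim\delta\|bz\|_{L^2_{t,x}}$ and
$z=0$. Thus the two solution operators agree where both are defined, and solutions are unique in
$L^\infty([1,T];L^2)$.

\smallskip
\underline{Step 2: $s=0$.} Complex interpolation of the map $(g,G)\mapsto z(t)$ between
$s=\pm\frac12$ gives \eqref{sobest}. The continuity and the convergence of $e^{-it\Delta}z(t)$ in
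$L^2$ follow by density from the case $s=\frac12$.

\smallskip
\underline{Step 3: $s=-2$ and $s=10$.} Let $p\in\{\frac32,2\}$ and let $\sigma$ be an integer with
$|\sigma|\le8$. By \eqref{pot}, $L:W^{\sigma+2,p}\to W^{\sigma,p}$ has norm $O(\delta)$. So $1+H$ is
an isomorphism between these spaces. It commutes with $i\partial_t-H$, and therefore
\[
z=(1+H)^{-s/2}\cS\big((1+H)^{s/2}g,(1+H)^{s/2}G\big)
\]
is the required solution. Applying $(1+H)^{-1}$ reduces uniqueness in $L^\infty_tH^{-2}$ to
uniqueness in $L^\infty_tL^2$.
\end{proof}

\subsection{The perturbed flow in a Besov space}

\begin{proposition}\label{besov}
Let $z$ solve \eqref{lin} on $[1,T]$, with $\jx^{-1}z\in C([1,T];H^1)$. Then, uniformly in $T$,
\[
\sup_{1\le t\le T}\|z(t)\|_{B^{-1}_2}\lesssim
D:=\|g\|_{B^{-1}_2}+\|G\|_{L^{4/3}([1,T];B^{-1}_{3/2})} .
\]
\end{proposition}

\begin{proof}
Assume that $D<\infty$, and extend $G$ by zero for $t>T$.

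\smallskip
\underline{Step 1: $z=\cS(g,G)$.} The right side is defined because $B^{-1}_p\subset W^{-2,p}$. Let
$\chi_r=\chi(x/r)$, where $\chi\in C_c^\infty$ equals $1$ near the origin. By uniqueness,
\[
\chi_rz=\cS\big(\chi_rg,\ \chi_rG-[H,\chi_r]z\big)\quad\text{on }[1,T].
\]
The commutator term is bounded pointwise by $C\mathbf 1_{|x|\approx r}\jx^{-1}(|z|+|\nabla z|)$, so
it tends to $0$ in $L^1([1,T];L^2)$ as $r\to\infty$. Also $\chi_rg\to g$ in $H^{-2}$ and
$\chi_rG\to G$ in $\cN^{-2}$. We pass to the limit by \eqref{sobest} with $s=-2$.

\smallskip
\underline{Step 2: solving $(\lambda+H)y=h$.} Let $p\in\{\frac32,2\}$ and $y\in L^p$. Then
\begin{equation}\label{ell}
\|y\|_{L^p+L^\infty}\lesssim\sup_NN\|y_N\|_p,\qquad
\|Ly\|_{B^{-1}_p}\lesssim\delta\|y\|_{L^p+L^\infty}.
\end{equation}
For the first bound, sum the pieces with $N>1$ in $L^p$ and those with $N\le1$ in $L^\infty$, using
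Bernstein's inequality and $p<3$. For the second, \eqref{pot} bounds
$\|ay\|_p+\|V'y\|_{L^1\cap L^p}$ by the right side, and \eqref{bern} applies.

For $\lambda>0$ let $R_\lambda=(\lambda-\Delta)^{-1}$. We have
$\|P_NR_\lambda h\|_p\lesssim N(\lambda+N^2)^{-1}\|h\|_{B^{-1}_p}$. Summing in $N$, and using
\eqref{ell}, we obtain respectively
\[
\|R_\lambda h\|_p\lesssim\lambda^{-1/2}\|h\|_{B^{-1}_p},\qquad
\|LR_\lambda h\|_{B^{-1}_p}\lesssim\delta\|h\|_{B^{-1}_p}.
\]
So $\widetilde R_\lambda=R_\lambda(1+LR_\lambda)^{-1}$ maps $B^{-1}_p$ to $L^p$ with norm
$O(\lambda^{-1/2})$, and $(\lambda+H)\widetilde R_\lambda h=h$.

Let $y^\lambda=\cS(\widetilde R_\lambda g,\widetilde R_\lambda G)$. Then $(\lambda+H)y^\lambda$ solves
\eqref{lin} and lies in $L^\infty_tH^{-2}$. By Proposition \ref{sobolev} and Step 1,
\begin{equation}\label{repr}
z(t)=(\lambda-\Delta+L)y^\lambda(t),\qquad\|y^\lambda(t)\|_2\lesssim\lambda^{-1/2}D
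\qquad\text{for all }\lambda>0 .
\end{equation}

\underline{Step 3: conclusion.} Fix $t$ and put
$\beta(\lambda)=\sup_{\lambda'\ge\lambda}\|y^{\lambda'}\|_{L^2+L^\infty}$. This function is
nonincreasing, and it is finite by \eqref{repr}. Taking $\lambda=N^2$ in \eqref{repr} and using
\eqref{ell}, we get
\begin{equation}\label{zN}
N^{-1}\|z_N\|_2\lesssim D+\delta\beta(N^2).
\end{equation}
Now fix $\lambda$. If $N^2\ge\lambda$, then \eqref{repr}, \eqref{ell} and \eqref{zN} give
\[
N\|y^\lambda_N\|_2\lesssim N^{-1}\|P_N(z-Ly^\lambda)\|_2\lesssim D+\delta\beta(\lambda).
\]
If $N^2<\lambda$, then $N\|y^\lambda_N\|_2\lesssim D$ by \eqref{repr}. Hence
$\|y^\lambda\|_{L^2+L^\infty}\lesssim D+\delta\beta(\lambda)$ by \eqref{ell}. By monotonicity
$\beta(\lambda)\lesssim D+\delta\beta(\lambda)$, so $\beta\lesssim D$. Now \eqref{zN} is the desired
estimate.
\end{proof}

\section{Commuting the equation}\label{seccomm}
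In this section and the next, $\tilde u,u,v$ are as in Proposition \ref{step}. We use that
$v\in C([1,\infty);H^{10})$ and that \eqref{goal2} holds. The short proof of these facts, in Section
\ref{secenergy}, does not depend on \eqref{goal1}.

\subsection{Dilations and rotations}
Let $M$ be one of four matrices: the identity, in which case we set $\mu=1$, or one of the
antisymmetric matrices $x\mapsto e_j\times x$, in which case we set $\mu=0$. By Lemma \ref{Xnorm},
\begin{equation}\label{divcurl}
\|e^{-it\Delta}v\|_X\approx\sum_M\|\dv(MJv)\|_{B^{-1}_2}.
\end{equation}
Define $Zw=\dv(wMx)$ and $\Gamma=Z-2i\mu tH$. Since $\dv(M\nabla w)=\mu\Delta w$,
\begin{equation}\label{Gamma}
\Gamma w=\dv(MJw)-2i\mu tLw .
\end{equation}
From $[\Delta,Z]=2\mu\Delta$ we find that the commutator does not depend on $t$:
\[
\cC:=[i\partial_t-H,\Gamma]=2\mu H-[H,Z]=2\mu L+ZL-LZ .
\]
Thus $(i\partial_t-H)\Gamma v=\cC v+\Gamma(u^2)$. Using $J(u^2)=uJu+it\nabla(u^2)$ in \eqref{Gamma},
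we obtain
\begin{equation}\label{Gammav}
(i\partial_t-H)\Gamma v=\cC v+\dv\big(uMJu+i\mu t\nabla(u^2)\big)-2i\mu tL(u^2).
\end{equation}

\subsection{The normal form}
It remains to remove $t\nabla(u^2)$. For a scalar or vector symbol $m(\xi_1,\xi_2)$, let
\[
\widehat{T_m(\varphi,\psi)}(\xi)=\frac1{(2\pi)^3}\int m(\xi_1,\xi_2)\,
\widehat\varphi(\xi_1)\widehat\psi(\xi_2)\,d\eta,\qquad\xi_1=\xi-\eta,\quad\xi_2=\eta .
\]
We say that $m$ has \emph{degree} $d$ if it is smooth and homogeneous of degree $d$ on
$\R^6\setminus\{0\}$. Set
\[
\theta=\frac{i(\xi_1+\xi_2)}{|\xi_1|^2+|\xi_2|^2},\qquad
n_j=(\xi_1-\xi_2)_j\,\theta\quad(j=1,2,3),\qquad
n_0=\frac i2\sum_{j=1}^3\partial_{\eta_j}n_j,
\]
where $\partial_\eta=\partial_{\xi_2}-\partial_{\xi_1}$. The symbols $n_1,n_2,n_3$ have degree $0$,
while $\theta$ and $n_0$ have degree $-1$.

\begin{lemma}\label{nf}
We have $t\nabla(u^2)=-(i\partial_t+\Delta)\big(tT_\theta(u,u)\big)+\cR$, where
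\[
\cR=\sum_{j=1}^3T_{n_j}(u,J_ju)+T_{n_0+i\theta}(u,u)+2tT_\theta(u,Lu+\tilde u^2).
\]
\end{lemma}

\begin{proof}
Since $|\theta|\lesssim|\xi|^{-1}$, the operator $T_\theta$ is continuous from $L^2\times L^2$ to
tempered distributions, and we may differentiate in $t$. We use
$(i\partial_t+\Delta)u=Lu+\tilde u^2$, the symmetry of $\theta$, and the identity
\[
|\xi_1|^2+|\xi_2|^2-|\xi|^2=|\xi_1-\xi_2|^2-(|\xi_1|^2+|\xi_2|^2).
\]
They give
\[
(i\partial_t+\Delta)T_\theta(u,u)
=2T_\theta(u,Lu+\tilde u^2)+T_{|\xi_1-\xi_2|^2\theta}(u,u)-\nabla(u^2).
\]
It therefore suffices to show that
\begin{equation}\label{null}
tT_{|\xi_1-\xi_2|^2\theta}(u,u)=\sum_{j=1}^3T_{n_j}(u,J_ju)+T_{n_0}(u,u).
\end{equation}
From $\widehat{J_ju}=i\partial_j\widehat u-2t\xi_j\widehat u$ we get
\[
2t(\xi_1-\xi_2)_j\,\widehat u(\xi_1)\widehat u(\xi_2)
=\widehat u(\xi_1)\widehat{J_ju}(\xi_2)-\widehat{J_ju}(\xi_1)\widehat u(\xi_2)
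-i\partial_{\eta_j}\big(\widehat u(\xi_1)\widehat u(\xi_2)\big).
\]
Multiply by $n_j/2$, sum in $j$ and integrate in $\eta$. The first two terms on the right contribute
equally, because $n_j$ is antisymmetric. An integration by parts in the last term gives
\eqref{null}.

To justify this integration by parts, note that $\langle\xi\rangle^{10}\widehat u\in L^2$, and that
$\nabla\widehat u\in L^1+\langle\xi\rangle L^2$ since $Ju\in B^0_2$ by Lemma \ref{Xnorm}. So
$\eta\mapsto\widehat u(\xi_1)\widehat u(\xi_2)$ lies in $W^{1,1}(\R^3)$ for almost every $\xi$. For
$\xi\ne0$, both $n_j$ and $\nabla_\eta n_j$ are smooth and bounded in $\eta$.
\end{proof}

Our unknown is
\begin{equation}\label{zdef}
z=\Gamma v+i\mu t\dv T_\theta(u,u)=\dv(MJv)-2i\mu tLv+i\mu t\dv T_\theta(u,u).
\end{equation}
The operator $\dv T_\theta$ has a bounded symbol, so it maps $H^2\times H^2$ to $H^2$. Hence
$\jx^{-1}z\in C([1,\infty);H^1)$. By \eqref{Gammav} and Lemma \ref{nf},
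\begin{equation}\label{zeq}
\begin{gathered}
(i\partial_t-H)z=\cC v+\cQ,\\
\cQ=\dv\big(uMJu+i\mu\cR\big)-i\mu tL\big(2u^2+\dv T_\theta(u,u)\big).
\end{gathered}
\end{equation}
The following bounds are proved in Section \ref{secsource}.

\begin{proposition}\label{source}
At each time $t\ge1$,
\begin{align}
\|\cC v\|_{B^{-1}_{3/2}}&\lesssim\delta\|v\|_{W^{2,6}},&
\|Lv\|_{B^{-1}_2}&\lesssim\delta\|v\|_{B^0_6},\label{spot}\\
\|\cQ\|_{B^{-1}_{3/2}}&\lesssim\varepsilon_1^2t^{-7/9},&
t\|T_\theta(u,u)\|_2&\lesssim\varepsilon_1^2.\label{snl}
\end{align}
\end{proposition}

\begin{proof}[Proof of \eqref{goal1}]
Fix $T>1$ and let
\[
I=\|v\|_{L^{4/3}([1,T];W^{2,6})}+\sup_{1\le t\le T}t\|v(t)\|_{B^0_6},
\]
which is finite by \eqref{goal2}. By \eqref{zdef} and Proposition \ref{source}, on $[1,T]$ we have
\[
\|z-\dv(MJv)\|_{B^{-1}_2}\lesssim\delta I+\varepsilon_1^2 .
\]
In particular $\|z(1)\|_{B^{-1}_2}\lesssim\varepsilon_0+\delta I+\varepsilon_1^2$, by
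\eqref{divcurl}. The source term in \eqref{zeq} has norm $\lesssim\delta I+\varepsilon_1^2$ in
$L^{4/3}([1,T];B^{-1}_{3/2})$. Proposition \ref{besov} and \eqref{divcurl} now give
\begin{equation}\label{almost}
\sup_{1\le t\le T}\|e^{-it\Delta}v(t)\|_X\lesssim\varepsilon_0+\varepsilon_1^2+\delta I .
\end{equation}
Lemma \ref{decay} gives $I\lesssim\sup_{t\le T}E(v,t)$. So
$I\lesssim\varepsilon_0+\varepsilon_1^2+\delta I$ by \eqref{goal2} and \eqref{almost}, and hence
$I\lesssim\varepsilon_0+\varepsilon_1^2$. Insert this in \eqref{almost} and let $T\to\infty$.
\end{proof}

\section{Bounding the source terms}\label{secsource}

\subsection{Potential terms}
\begin{proof}[Proof of \eqref{spot}]
We estimate the three terms of $\cC$ separately. The functions $\jx a$ and $\jx V$ are $O(\delta)$ in
$L^{6/5}\cap L^2$, so H\"older's inequality gives
\[
\|Lv\|_1+\|LZv\|_1+\|xLv\|_{3/2}\lesssim\delta\|v\|_{W^{2,6}}.
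\]
Since $ZLv=\dv((Lv)Mx)$, the first bound follows from \eqref{bern}. For the second, we write
\[
\|Lv\|_{B^{-1}_2}\lesssim\|av\|_{B^0_2}+\|V'v\|_{B^0_{6/5}}\lesssim\delta\|v\|_{B^0_6}.
\]
Here we used \eqref{bern}, and then \eqref{pot} and Lemma \ref{product} with $m=1$, $p=6$ and
$(r,\tilde q,q)$ equal to $(2,\frac52,3)$ or $(\frac65,\frac43,\frac32)$.
\end{proof}

\subsection{Nonlinear terms}
Let $K=\nabla\Delta^{-1}$. If $m$ has degree $-1$, then
\begin{equation}\label{shift}
T_m(\varphi,\psi)=\sum_{j=1}^3T_{i\xi_{2,j}m}(\varphi,K_j\psi)
=\sum_{j=1}^3T_{i\xi_{1,j}m}(K_j\varphi,\psi),
\end{equation}
and the new symbols have degree $0$.

\begin{proof}[Proof of \eqref{snl}]
We use the decay rates of Lemma \ref{decay} throughout. By \eqref{shift} and Lemma \ref{CM},
\[
t\|T_\theta(u,u)\|_2\lesssim t\|u\|_6\|Ku\|_3\lesssim\varepsilon_1^2\,t^{1-\frac89-\frac14}
\le\varepsilon_1^2 .
\]
For $\cQ$, we note that $L^3\subset L^{3/2}+L^\infty$. So \eqref{bern} and \eqref{ell} give
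\[
\|\cQ\|_{B^{-1}_{3/2}}\lesssim\|uJu\|_{B^0_{3/2}}+\|\cR\|_{B^0_{3/2}}
+t\|2u^2+\dv T_\theta(u,u)\|_3 .
\]
By \eqref{shift}, $uJu$ and the first two terms of $\cR$ are sums of expressions $T_m(u,w)$, where
$m$ has degree $0$ and $w$ is a component of $Ju$ or of $Ku$. Lemma \ref{Xnorm} gives
$\|w\|_{B^0_2}\lesssim\varepsilon_1$. By Lemma \ref{product},
\[
\|T_m(u,w)\|_{B^0_{3/2}}\lesssim\big(\|u\|_5+\|u\|_{W^{1,6}}\big)\|w\|_{B^0_2}
\lesssim\varepsilon_1^2t^{-8/9}.
\]
For the three remaining terms we use \eqref{shift}, Lemma \ref{CM}, and the bound
$\|KLu\|_2\lesssim\|Lu\|_{6/5}\lesssim\|u\|_{W^{1,6}}$:
\begin{align*}
t\|T_\theta(u,Lu)\|_{3/2}&\lesssim t\|u\|_6\|KLu\|_2\lesssim\varepsilon_1^2t^{-7/9},\\
t\|T_\theta(u,\tilde u^2)\|_{3/2}&\lesssim t\|Ku\|_3\|\tilde u\|_6^2\lesssim\varepsilon_1^3t^{-7/9},\\
t\|2u^2+\dv T_\theta(u,u)\|_3&\lesssim t\|u\|_6^2\lesssim\varepsilon_1^2t^{-7/9}.\qedhere
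\end{align*}
\end{proof}

\section{Energy estimate}\label{secenergy}

\begin{proof}[Proof of \eqref{goal2}]
The Leibniz rule and the Gagliardo--Nirenberg inequalities give
$\|u^2\|_{W^{10,3/2}}\lesssim\|u\|_6\|u\|_{H^{10}}$. By Lemma \ref{decay},
\begin{equation}\label{tame}
\|u\|_{L^{4/3}_tL^6_x}\lesssim\|u\|_E,\qquad\|u^2\|_{\cN^{10}}\lesssim\|u\|_E^2 .
\end{equation}
Proposition \ref{sobolev} with $s=10$ now shows that $v\in C([1,\infty);H^{10})$ and that
\eqref{goal2} holds.
\end{proof}

This completes the proof of Proposition \ref{step}.

\begin{proof}[Proof of Theorem \ref{main}]
Write the conclusion of Proposition \ref{step} as $\|v\|_E\le C_0(\varepsilon_0+\varepsilon_1^2)$ with
$C_0\ge1$. Take $\varepsilon_1=2C_0\varepsilon_0$, and assume that $4C_0^2\varepsilon_0\le1$. By
induction, the iterates \eqref{picard} satisfy $\|u^{(n)}\|_E\le\varepsilon_1$. By \eqref{sobest}
with $s=0$,
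\begin{equation}\label{diff}
\|\cS(u_1,w^2)-\cS(u_1,\tilde w^2)\|_{L^\infty_tL^2_x}
\lesssim\|w+\tilde w\|_{L^{4/3}_tL^6_x}\|w-\tilde w\|_{L^\infty_tL^2_x}.
\end{equation}
For two iterates the first factor on the right is $O(\varepsilon_1)$, by \eqref{tame}. So for small
$\varepsilon_0$ the iterates converge in $L^2$, uniformly in $t$, to a function $u$.

The norms of $H^{10}$ and $X$ are lower semicontinuous for convergence in $L^2$, so
$\|u\|_E\le\varepsilon_1$. With Lemma \ref{decay}, this gives \eqref{mainest}. By \eqref{diff} we have
$u=\cS(u_1,u^2)$. Then $u\in C([1,\infty);H^{10})$ by \eqref{tame} and Proposition \ref{sobolev}.

Let $w$ and $\tilde w$ be two solutions in $C([1,T];H^{10})$ that agree up to a time $t_0<T$. Then
\eqref{diff} holds with all time norms taken on $[t_0,t_0+\tau]$, and its left side is the norm of
$w-\tilde w$. For small $\tau$ this forces $w=\tilde w$ on $[t_0,t_0+\tau]$, which proves uniqueness.
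Scattering is proved in Appendix \ref{appscat}.
\end{proof}

\appendix

\section{Basic estimates}\label{appbasic}
Here $t\ge1$ is fixed, $u$ is any function in $L^2$, and $f=e^{-it\Delta}u$.

\begin{lemma}\label{Xnorm}
With the four matrices $M$ of Section \ref{seccomm},
\[
\|u\|_{B^{-1}_2}\lesssim\|f\|_X\approx\|Ju\|_{B^0_2}\approx\sum_M\|\dv(MJu)\|_{B^{-1}_2}.
\]
\end{lemma}

\begin{proof}
Since $e^{it\Delta}$ preserves the Besov norms, we may replace $u$ by $f$ and $Ju$ by $xf$. We have
$xf=\sum_N(xf)_N$, because a cutoff $\chi(\xi/r)$ at the origin satisfies
$\|\widehat f\,\nabla(\chi(\xi/r))\|_1\lesssim r^{1/2}\|f\|_2\to0$ as $r\to0$. The last equivalence
follows from Plancherel's theorem and the identity $|\xi|^2|w|^2=|\xi\cdot w|^2+|\xi\times w|^2$.

By the Leibniz rule in $\xi$, $\|xf_N-(xf)_N\|_2\lesssim\|f\|_{B^{-1}_2}$. It therefore suffices to
bound $\|f\|_{B^{-1}_2}$ by each of $\|f\|_X$ and $\|xf\|_{B^0_2}$. The first bound is Poincar\'e's
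inequality for $\widehat{f_N}$. For the second, let
$h(r)=r^{-1}\|\widehat f\|_{L^2(r\le|\xi|\le2r)}$. The identity
\[
\widehat f(\xi)=\widehat f(2\xi)-\int_1^2\xi\cdot(\nabla\widehat f)(\sigma\xi)\,d\sigma
\]
gives $h(r)\le2^{-1/2}h(2r)+C\|xf\|_{B^0_2}$. Since $h(r)\to0$ as $r\to\infty$, iteration gives
$h\lesssim\|xf\|_{B^0_2}$.
\end{proof}

\begin{lemma}\label{decay}
Let $E=\|u\|_{H^{10}}+\|f\|_X$ and $K=\nabla\Delta^{-1}$. Then
\begin{align*}
\|u\|_{B^0_6}&\lesssim Et^{-1},&\|u\|_5+\|u\|_{W^{1,6}}&\lesssim Et^{-8/9},\\
\|u\|_{W^{2,6}}&\lesssim Et^{-7/9},&\|Ku\|_3&\lesssim Et^{-1/4}.
\end{align*}
\end{lemma}

\begin{proof}
We may take $E=1$. Since $J=2it\,e^{i|x|^2/4t}\nabla e^{-i|x|^2/4t}$, Sobolev's inequality gives
$t\|u_N\|_6\lesssim\|J(u_N)\|_2=\|xf_N\|_2\lesssim1$. With Lemma \ref{Xnorm} and Bernstein's
inequality, we get
\[
\|u_N\|_2\lesssim\min(N,N^{-10}),\qquad\|u_N\|_6\lesssim\min(t^{-1},N^2,N^{-9}).
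\]
Hence $\sum_N\langle N\rangle^j\|u_N\|_6\lesssim t^{-1+j/9}$ for $j=1,2$. Interpolating between
$L^2$ and $L^6$,
\[
\|u_N\|_5\lesssim t^{-9/10}\min(N^{1/10},N^{-1}),\qquad
N^{-1}\|u_N\|_3\lesssim\min\big((tN)^{-1/2},N^{1/2}\big).
\]
The sums over $N$ are $O(t^{-9/10})$ and $O(t^{-1/4})$.
\end{proof}

\section{Technical lemmas}\label{apptech}

\begin{lemma}[Coifman--Meyer \cite{CM}]\label{CM}
Let $m$ have degree $0$, and let $1<p,q,r<\infty$ with $\frac1r=\frac1p+\frac1q$. Then
$\|T_m(\varphi,w)\|_r\lesssim\|\varphi\|_q\|w\|_p$.
\end{lemma}

\begin{lemma}\label{product}
Let $m,p,q,r$ be as in Lemma \ref{CM}, and let $r<\tilde q<q$. Then
\[
\|T_m(\varphi,w)\|_{B^0_r}\lesssim
\big(\|\varphi\|_{\tilde q}+\|\varphi\|_{W^{1,q}}\big)\|w\|_{B^0_p}.
\]
\end{lemma}

\begin{proof}
Take $\|w\|_{B^0_p}=1$ and fix $N$. We bound each term of
$\sum_{N'}\|P_NT_m(\varphi,w_{N'})\|_r$ by Lemma \ref{CM}. Define $\tilde p>p$ by
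$\frac1r=\frac1{\tilde p}+\frac1{\tilde q}$. Bernstein's inequality gives
$\sum_{N'\le1}\|w_{N'}\|_{\tilde p}\lesssim1$, so the terms with $N'\le1$ contribute
$O(\|\varphi\|_{\tilde q})$. There are $O(1)$ terms with $N'\approx N$, and they contribute
$O(\|\varphi\|_q)$. In the other terms only the frequencies $\gtrsim N'$ of $\varphi$ matter. That
part of $\varphi$ has $L^q$ norm $O(\|\nabla\varphi\|_q/N')$, which is summable over $N'>1$.
\end{proof}

\section{Scattering}\label{appscat}
Let $u$ be the solution constructed in Section \ref{secenergy}. Then
\[
(1+H)^5u=\cS\big((1+H)^5u_1,(1+H)^5(u^2)\big),
\]
with data in $L^2$ and, by \eqref{tame}, with source in $\cN^0$. By Proposition \ref{sobolev},
$e^{-it\Delta}(1+H)^5u(t)$ converges in $L^2$.

The difference $(1+H)^5-(1-\Delta)^5$ is a differential operator of order at most $9$. Its
coefficients are polynomials, without constant term, in the derivatives of $a$ and $V$ of order at
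most $8$. They lie in $L^4$ by \eqref{pot}. Hence
\[
\big\|(1+H)^5u(t)-(1-\Delta)^5u(t)\big\|_2\lesssim\sum_N\langle N\rangle^9\|u_N(t)\|_4 .
\]
Each term of the sum tends to $0$ as $t\to\infty$, by \eqref{mainest} and interpolation between
$L^2$ and $L^6$. By Bernstein's inequality the terms are $O(N^{3/4}\langle N\rangle^{-1})$ uniformly
in $t$, and this bound is summable. So the sum tends to $0$. It follows that
$(1-\Delta)^5e^{-it\Delta}u(t)$ converges in $L^2$, which means that $e^{-it\Delta}u(t)$ converges in
$H^{10}$. This completes the proof of Theorem \ref{main}. \qed

\end{document}
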